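\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\con}{\mathfrak m}

\title[Long-time independence for periodic iterations]{Long-time independence for periodic iterations of random volume-preserving maps}
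\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a composition of $n$ i.i.d.\ volume-preserving $C^{1+\gamma}$ diffeomorphisms of a closed manifold of any dimension. Suppose that the i.i.d.\ system is quenched exponentially mixing, and that it either has a spectral gap on $L^2$ or satisfies a higher-dimensional form of expansion on average. Zero Lyapunov exponents are allowed. We show that, with probability at least $1-e^{-\alpha n}$, the first $e^{\alpha n}$ points of an orbit of $F$, observed at an exponentially fine resolution, are $e^{-\alpha n}$-close in total variation to an independent sample. On surfaces this strengthens the pair correlation bound of Dolgopyat, Fayad and Okunev under their own hypotheses. Mixing of all orders, a Berry--Esseen bound and a Poisson law follow for each typical $F$.
\end{abstract}

\maketitle

\section{Introduction}

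A long random word in volume-preserving maps defines a single diffeomorphism, which can then be iterated. Dolgopyat, Fayad and Okunev \cite{DFO} showed that on a surface these iterates are pairwise almost uncorrelated for a time exponential in the length of the word. We ask whether they are almost \emph{jointly} independent, and whether dimension two is needed.

\subsection{Setting and results}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ with normalized volume $\vol$. Fix $\gamma\in(0,1]$, and let $\mu$ be a probability measure on a $C^{1+\gamma}$-bounded set of volume-preserving diffeomorphisms. For a sequence $\omega$ with law $\PP=\mu^{\mathbb N}$, write $f^n_\omega=f_{\omega_n}\circ\cdots\circ f_{\omega_1}$. The norms $\|\cdot\|_{C^\beta}$ and $\|\cdot\|_{\Lip}$ are the sum of the supremum norm and the H\"older or Lipschitz constant.

We assume that the i.i.d.\ system mixes exponentially.
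\begin{itemize}
\item[(M)] There is $\eta>0$ such that for all large $n$, with probability at least $1-e^{-\eta n}$, all Lipschitz $\phi,\psi$ satisfy
\[
\Big|\int(\phi\circ f^n_\omega)\,\psi\,d\vol-\int\phi\,d\vol\int\psi\,d\vol\Big|\le e^{-\eta n}\|\phi\|_{\Lip}\|\psi\|_{\Lip}.
\]
\end{itemize}
We also need one of the next two conditions. For a linear isomorphism $A\colon V\to V'$ and a subspace $E$, let $\con(A|_E)=\min_{v\in E,\,|v|=1}|Av|$, and let $\|A\|_{/E}$ be the norm of the induced map $V/E\to V'/AE$.
\begin{itemize}
\item[(S)] The operator $P\phi=\int\phi\circ f\,d\mu(f)$ has spectral radius less than $1$ on the space $L^2_0(M)$ of zero-mean functions.
\item[(H)] There are $1\le u<d$, $n_0\in\mathbb N$ and $\lambda_0>0$ such that for every $x$ and every $u$-plane $E\subset T_xM$,
\[
\EE\ln\con(D_xf^{n_0}_\omega|_E)\ge\lambda_0n_0,\qquad \EE\ln\|D_xf_\omega^{n_0}\|_{/E}\le0 .
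\]
\end{itemize}

For a finite Borel partition $\cQ$, let $\partial_t\cQ$ be the set of points at distance less than $t$ from an element other than their own. We call $\cQ$ \emph{$R$-regular} if it has at most $R$ elements and $\vol(\partial_t\cQ)\le Rt$ for all $t>0$.

\begin{thm}[Long-time independence]\label{t:main}
Assume \textup{(M)}, and either \textup{(S)} or \textup{(H)}. There is $\alpha>0$ such that for all large $n$ there is a set $\Omega_n$ with $\PP(\Omega_n)\ge1-e^{-\alpha n}$ and the following property. Let $\omega\in\Omega_n$, $F=f^n_\omega$ and $1\le N\le e^{\alpha n}$.
\begin{enumerate}
\item[(a)] For every $e^{\alpha n}$-regular partition $\cQ$,
\begin{equation}\label{e:main}
\sum_{Q_0,\dots,Q_N\in\cQ}\Big|\vol\Big(\bigcap_{m=0}^NF^{-m}Q_m\Big)-\prod_{m=0}^N\vol(Q_m)\Big|\le e^{-\alpha n}.
\end{equation}
\item[(b)] A point $x$ with law $\vol$ can be coupled with independent points $Y_0,\dots,Y_N$, each with law $\vol$, so that with probability at least $1-e^{-\alpha n}$
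\[
\dist(F^mx,Y_m)\le e^{-\alpha n}\quad\text{for all }0\le m\le N.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{r:DFO}
The setting of \cite{DFO} is that of finitely many area-preserving $C^2$ surface maps which expand on average. For $d=2$, the first inequality in (H) is expansion on average, and the second follows from it because area is preserved. Condition (M) then holds by \cite[Theorem~1.1 and Remark~1.3]{DD1}, on which \cite{DFO} also relies. That result bounds H\"older correlations at time $n$ by $C_\omega e^{-\eta' n}$, with $\PP(C_\omega\ge t)=O(1/t)$. So Theorem~\ref{t:main} applies to every system treated in \cite{DFO}, and \cite[Theorem~1]{DFO} is the case $k=2$ of Corollary~\ref{c:mix} below. The same case shows that (M) is necessary for our conclusion.
\end{rem}

For smooth maps in any dimension, the hypotheses follow from two qualitative conditions. Let $S^*M$ be the bundle of cotangent rays.

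\begin{thm}\label{t:crit}
Let $f_1,\dots,f_s$ be volume-preserving $C^\infty$ diffeomorphisms generating a group $\Gamma$. Suppose that $\Gamma$ preserves no probability measure on $S^*M$, and that every finite index subgroup of $\Gamma$ is ergodic for $\vol$. Then \textup{(M)} and \textup{(S)}, and hence the conclusions of Theorem~\ref{t:main}, hold for any positive probabilities on $f_1,\dots,f_s$.
\end{thm}

In the corollaries, $\omega\in\Omega_n$ is fixed, $\beta\in(0,1]$ (with $\beta=1$ meaning Lipschitz), and $S_N\phi=\sum_{m=0}^{N-1}\phi\circ F^m$.

\begin{cor}[Mixing of all orders]\label{c:mix}
For every $k$, all $0\le m_1<\dots<m_k\le e^{\alpha n}$ and all $\phi_j\in C^\beta(M)$,
\[
\Big|\int\prod_{j=1}^k\phi_j\circ F^{m_j}\,d\vol-\prod_{j=1}^k\int\phi_j\,d\vol\Big|\le(k+2)e^{-\alpha\beta n}\prod_{j=1}^k\|\phi_j\|_{C^\beta}.
\]
\end{cor}

\begin{cor}[Law of Large Numbers and Berry--Esseen bound]\label{c:clt}
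Let $\phi\in C^\beta(M)$ have zero mean and $\sigma^2=\int\phi^2d\vol>0$. For \emph{every} $N\ge1$,
\[
\|S_N\phi/N\|_{L^2}\le4\big(N^{-1/2}+e^{-\alpha\beta n/2}\big)\|\phi\|_{C^\beta}.
\]
For $N\le e^{\alpha\beta n}$, the distribution function of $S_N\phi/(\sigma\sqrt N)$ differs from the standard normal one by at most $C_\phi N^{-1/2}$, where $C_\phi$ depends only on $\|\phi\|_{C^\beta}/\sigma$.
\end{cor}

\begin{cor}[Poisson law]\label{c:poisson}
Let $B$ be any ball of radius less than half the injectivity radius, and let $N\le e^{\alpha n}$. The law of $S_N1_B$ is within $e^{-\alpha n}+\vol(B)$ in total variation of the Poisson law with mean $N\vol(B)$.
\end{cor}

\begin{rem}
The exponential order of the time range in (a) is optimal for every $\omega$. Let $\Lambda$ bound $\|Df\|$, fix a small $\rho>0$, and let $B=B(x,\rho\Lambda^{-n})$ and $B'=B(Fx,\rho)$. These balls generate an $O(1)$-regular partition. No orbit steps from $B$ to $M\setminus B'$, while an independent sequence does so with probability close to $1$ once $N\gg\Lambda^{dn}$. We do not know whether pair correlations stay small at all later times.
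\end{rem}

\subsection{Relation to previous works}

The closest work is \cite{DFO}. From it we take the problem, the use of overlapping independent subwords to get hyperbolicity along a periodic word, and the scheme of cutting volume into pieces that contract in the past and equidistribute in the future. In \cite{DFO} the equidistribution comes from a theorem of DeWitt and Dolgopyat \cite{DD1} about curves on surfaces, applied after a ``reset'' block has restored independence. Here it is deduced from (M) for a fixed $\omega$, by thickening a disc. This is what frees the argument from dimension two.

Thickening goes back to Margulis. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH} showed that exponential mixing makes it work in the presence of zero exponents, and our Proposition~\ref{p:equi} is a finite-time form of their idea with exponentially small errors. The linear algebra is that of the avalanche principle \cite{GS,DuK}. The large deviation bound under (S) is based on the nonrandom filtration of Furstenberg and Kifer \cite{FK,Ki}. Conditions similar to (H) appear in \cite{Zh,DDZ}.

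Theorem~\ref{t:crit} is a variant of known criteria. An essential spectral gap on $L^2$ was obtained in \cite[Theorem~7.1]{DD2} when both $\mu$ and its inverse are coexpanding on average. The link between spectral gaps and invariant measures on projective space is classical for toral automorphisms, and the passage from the two-point motion to quenched mixing goes back to \cite{DKK}.

For standard maps with large parameters, correlation bounds and central limit theorems in a related regime are due to Blumenthal \cite{Bl} and to Blumenthal, De Simoi and Zhang \cite{BdSZ}. Positive metric entropy of these maps is the subject of the recent preprints \cite{OAI,Sl}. We make no claim about the entropy of $F$.

\subsection{Applications and related settings}\label{s:appl}
We describe two situations covered by our results.

\medskip
\noindent\textbf{Perturbations of rotations.}
Let $R_1,\dots,R_s$ generate a dense subgroup of $\mathrm{SO}(d+1)$, and let $f_1,\dots,f_s$ be sufficiently small volume-preserving $C^\infty$ perturbations of them on $S^d$. Then either the $f_i$ are simultaneously conjugate to rotations, or Theorem~\ref{t:crit} applies. We deduce this from \cite{DDZ} in Appendix~\ref{app}. If $d$ is odd and $\mu$ is symmetric, one Lyapunov exponent vanishes.

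\medskip
\noindent\textbf{Switching between protocols.}
Periodicity is used only to obtain properties (P1)--(P3) below. If a fixed number of words of length $n$ are drawn independently, a union bound gives these properties for all their concatenations at once. The analogue of Theorem~\ref{t:main} therefore holds whatever the order in which the words are applied, even if that order is chosen after they are known.

\subsection{Plan of the paper}
Section~\ref{s:props} states four propositions. They yield Theorem~\ref{t:main} in Section~\ref{s:indep} and the corollaries in Section~\ref{s:limit}. The propositions are proved in Sections~\ref{s:aligned}--\ref{s:last}, and Theorem~\ref{t:crit} in Appendix~\ref{app}.

\section{Main propositions}\label{s:props}

For a diffeomorphism $g$, put $\hat g_x=\exp_{gx}^{-1}\circ\, g\circ\exp_x$. By the chain rule there is $K_0$ such that, for large $b$ and $L=e^{K_0b}$, every composition $g$ of at most $b+1$ of our maps satisfies
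\begin{equation}\label{e:reg}
\|Dg\|\le L,\qquad\|D\hat g_x(y)-D_xg\|\le L|y|^\gamma\quad\text{for }|y|\le L^{-2}.
\end{equation}
Set $K=20(d+1)/\gamma$ and fix an integer $q\ge2$ with $\eta q\ge KK_0$. We will cut the period into $q$ blocks of length about $b$. With this choice, a whole period mixes at scales where a single block is almost linear.

The first proposition says that the expansions of two consecutive blocks rarely cancel. Let $s_1\ge\dots\ge s_d$ denote singular values, and let $\sigma$ be the shift.

\begin{prop}\label{p:aligned}
Under the hypotheses of Theorem~\ref{t:main} there are $1\le u<d$ and $\lambda>0$ such that for every $\kappa>0$ there is $c>0$ with the following property. For large $b$ and $k,k'\in\{b,b+1\}$, outside a set of $(x,\omega)$ of $\vol\otimes\PP$-measure at most $e^{-cb}$, the maps $A=D_xf^k_\omega$ and $A'=D_{f^k_\omega x}f^{k'}_{\sigma^k\omega}$ satisfy
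\begin{equation}\label{e:aligned}
\begin{gathered}
s_u(A),\,s_u(A')\ge e^{\lambda b},\qquad s_{u+1}(A),\,s_{u+1}(A')\le e^{\kappa b},\\
\|{\wedge^u}(A'A)\|\ge e^{-\kappa b}\,\|{\wedge^u}A'\|\,\|{\wedge^u}A\|.
\end{gathered}
\end{equation}
\end{prop}

Necessarily $\lambda\le K_0$. We fix
\[
\tau=\frac{\lambda}{10K_0}\le\frac1{10},\qquad\eps=\min\Big(\tau,\frac1{4q}\Big),\qquad\kappa=\eps K_0,
\]
so that $e^{\lambda b}=L^{10\tau}$ and $e^{\kappa b}=L^\eps$. A pair $(A,A')$ satisfying \eqref{e:aligned} is called \emph{aligned}.

Given $n$, let $b=\lfloor n/q\rfloor$ and write $F=g_{q-1}\circ\dots\circ g_0$, where each block $g_i$ consists of $b$ or $b+1$ maps. Put $g_{i+q}=g_i$ and $g^T=g_{T-1}\circ\dots\circ g_0$, so that $F^m=g^{qm}$. Let $\delta=e^{-cb/2}$, and let $\Omega_n$ be the event that:
\begin{itemize}
\item[(P1)] each $g_i$ satisfies \eqref{e:reg};
\item[(P2)] for each $i$, the pair $(D_xg_i,D_{g_ix}g_{i+1})$ is aligned for all $x$ outside a set of volume at most $\delta$;
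\item[(P3)] the correlation of $\phi\circ F$ and $\psi$ is at most $L^{-K}\|\phi\|_{\Lip}\|\psi\|_{\Lip}$ in modulus, for all Lipschitz $\phi,\psi$.
\end{itemize}
Since $q\ge2$, the blocks $g_i$ and $g_{i+1}$ are independent. Also $e^{-\eta n}\le L^{-K}$. So Proposition~\ref{p:aligned}, Markov's inequality and (M) give
\begin{equation}\label{e:Omega}
\PP(\Omega_n)\ge1-q\delta-e^{-\eta n}.
\end{equation}

The other propositions concern a fixed $\omega\in\Omega_n$, with $n$ large. In them, constants $C$ and $O(\cdot)$ depend only on the system, and $a\approx a'$ means $a/a'=1+O(1/L)$. For a Euclidean space $E$, we write $E(r)$ for its closed ball of radius $r$ about $0$. Inclusions of subspaces are denoted by $\iota$, and the Riemannian measure of a submanifold $W$ by $m_W$. Put
\[
\theta=L^{-2\eps},\qquad r_1=L^{-10/\gamma},\qquad\cB_T(z,r)=\{y:\dist(g^iy,g^iz)\le r\text{ for }0\le i\le T\}.
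\]

\begin{defn}
For $p\in M$ let $p_i=g^ip$ and $A_i=D_{p_i}g_i$. The point $p$ is \emph{aligned up to time $T$} if $(A_i,A_{i+1})$ is aligned for $0\le i\le T$. In that case let $V_i\subset T_{p_i}M$ be spanned by the $u$ most expanded singular directions of $A_i$, let $\pi_i$ be the orthogonal projection onto $V_i$, and define cones
\[
\cC_i=\{w:|\pi_iw|\ge\theta|w|\},\qquad\cC_i^*=\{w:|\pi_iw|\ge2\theta|w|\}.
\]
\end{defn}

\begin{defn}
Let $p$ be aligned up to time $T$, let $E\subset\cC_0^*$ be a $u$-plane, and let $0<r\le r_1$ and $L^{-8}\le\zeta\le L^{-3}$. A $u$-dimensional $C^1$ submanifold $W$ is \emph{admissible} for $(p,T,E,r,\zeta)$ if there is a $C^1$ map $\varphi_0\colon E(Lr)\to T_pM$ such that
\[
\|D\varphi_0-\iota\|\le\zeta,\qquad W\cap\cB_0(p,2r)\subset\exp_p\varphi_0(E(Lr))\subset W,
\]
and either $\varphi_0(0)=0$, or else $T\le q$ and $|\varphi_0(0)|\le L^{-3}r$.
\end{defn}

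The next statement measures Bowen balls on admissible discs. Its errors do not grow with $T$.

\begin{prop}\label{p:disc}
Let $W$ be admissible for $(p,T,E,r,\zeta)$. Put $E_T=D_pg^T(E)$ and $J=|\det(D_pg^T|_E)|$. Then $E_T\subset\cC_T^*$, and there is a $C^1$ map $\varphi\colon E_T(3r)\to T_{p_T}M$ with $|\varphi(0)|\le r/L$ and $\|D\varphi-\iota\|\le L\zeta$ such that the following hold.
\begin{enumerate}
\item[(a)] The map $\Phi=(g^T)^{-1}\circ\exp_{p_T}\circ\,\varphi$ parametrizes a part of $W$ containing $W\cap\cB_T(p,2r)$. In this parametrization $m_W$ has density $\approx1/J$.
\item[(b)] Let $z\in\cB_T(p,r)$ lie on some submanifold admissible for the same data. Then $\Phi^{-1}\cB_T(z,r)$ lies between the balls of radii $(1\pm C/L)r$ centered at the orthogonal projection of $\exp_{p_T}^{-1}(g^Tz)$ to $E_T$. In particular,
\[
m_W(\cB_T(z,r))\approx\Leb(E_T(r))/J .
\]
\end{enumerate}
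\end{prop}

We apply this to a piecewise smooth foliation. Fix a smooth triangulation of $M$. Each open $d$-cell is the image of a simplex in $\mathbb R^d$ under a chart defined near the closed simplex. Given a $u$-plane $\Pi\subset\mathbb R^d$, we foliate the cells by the images of planes parallel to $\Pi$, and write $W(p)$ for the leaf through $p$. The conditional measure $\nu_W$ of $\vol$ on a leaf $W$ has a uniformly log-Lipschitz density with respect to $m_W$.

Given $N\ge1$, let $\cG$ be the set of points $p$ which are aligned up to time $qN$, lie at distance at least $1/L$ from the boundaries of the cells, and satisfy $T_pW(p)\subset\cC_0^*$. The leaves are uniformly smooth and $Lr_1\le L^{-9}$. Hence for $p\in\cG$ and $T\le qN$,
\begin{equation}\label{e:leaf}
W(p)\text{ is admissible for }(p,T,T_pW(p),r_1,L^{-8}),\text{ with }\varphi_0(0)=0.
\end{equation}
Let $\nu_p^T$ be the measure $\nu_{W(p)}$ conditioned on $\cB_T(p,r_1)$. These measures nearly decompose the volume, and most of them equidistribute one period later.

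\begin{prop}\label{p:decomp}
The plane $\Pi$ can be chosen so that $\vol(M\setminus\cG)\le C(N\delta+\theta)$. For every $0\le T\le qN$,
\[
\int_{\cG}\nu^T_p\,d\vol(p)\le(1+C/L)\vol\quad\text{as measures on }M.
\]
\end{prop}

\begin{prop}\label{p:equi}
For $p\in\cG$, $0\le m<N$ and every Lipschitz $\phi$,
\[
\Big|\int\phi\circ F^{m+1}\,d\nu_p^{qm}-\int\phi\,d\vol\Big|\le C\,\nu_p^{qm}(M\setminus\cG)\,\|\phi\|_\infty+\frac CL\|\phi\|_{\Lip}.
\]
\end{prop}

\section{Independence argument}\label{s:indep}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\omega\in\Omega_n$, $N\ge1$ and an $R$-regular partition $\cQ$. Let $X_m(x)$ be the element of $\cQ$ containing $F^mx$, and let $\mathsf P_m$ be the law of $(X_0,\dots,X_m)$ under $\vol$. The left side of \eqref{e:main} is
\[
\Delta=\|\mathsf P_N-\mathsf P_0^{\otimes(N+1)}\|_{\ell^1}\le\sum_{m=0}^{N-1}\|\mathsf P_{m+1}-\mathsf P_m\otimes\mathsf P_0\|_{\ell^1}.
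\]
The $m$-th term is a sum over $Q\in\cQ$ of integrals
\[
I=\int h\cdot\big(1_Q\circ F^{m+1}-\vol(Q)\big)\,d\vol,
\]
where $h=\pm1$ is a function of $(X_0,\dots,X_m)$ that depends on $Q$.

We estimate $I$. The function $\phi=\max(0,1-L^{1/2}\dist(\cdot,Q))$ has $\|\phi\|_{\Lip}\le2L^{1/2}$ and $\|\phi-1_Q\|_{L^1}\le RL^{-1/2}$. Put $\bar\phi=\phi-\int\phi\,d\vol$, $\nu_p=\nu_p^{qm}$ and $\delta_*=\vol(M\setminus\cG)$. The measure $\int_\cG\nu_p\,d\vol(p)$ has mass $1-\delta_*$, so by Proposition~\ref{p:decomp} it differs from $\vol$ by at most $\delta_*+C/L$ in norm. Therefore
\[
|I|\le2RL^{-1/2}+\delta_*+\frac CL+\int_\cG\Big|\int h\cdot\bar\phi\circ F^{m+1}\,d\nu_p\Big|\,d\vol(p).
\]
The function $h$ is constant on $\cB_{qm}(p,r_1)$ unless $F^jp\in\partial_{2r_1}\cQ$ for some $0\le j\le m$. Such points $p$ have total volume at most $2NRr_1$. For the other $p\in\cG$, Proposition~\ref{p:equi} bounds the inner integral by $C\nu_p(M\setminus\cG)+CL^{-1/2}$. Proposition~\ref{p:decomp} gives $\int_\cG\nu_p(M\setminus\cG)\,d\vol(p)\le2\delta_*$. Hence
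\[
|I|\le C(\delta_*+NRL^{-1/2})\le CNR(\delta+\theta).
\]
Summing over $Q$ and $m$, we find $c_1>0$ such that for large $n$
\begin{equation}\label{e:final}
\Delta\le CN^2R^2(\delta+\theta)\le N^2R^2e^{-c_1n}.
\end{equation}
Take $\alpha\le c_1/(2d+6)$ so small that \eqref{e:Omega} gives $\PP(\Omega_n)\ge1-e^{-\alpha n}$. This proves (a).

For (b), cut the cells of the triangulation by coordinate grids to get a $Ce^{d\alpha n}$-regular partition into sets of diameter at most $e^{-\alpha n}$. For this partition \eqref{e:final} still gives $\Delta\le e^{-\alpha n}$. So $(X_m)$ can be coupled with an i.i.d.\ sequence $(X'_m)$ with marginal $\mathsf P_0$, and the two sequences agree with probability at least $1-e^{-\alpha n}$. Given both, draw $x$ from $\vol$ conditioned on the itinerary $(X_m)$, and draw the $Y_m$ independently from $\vol$ conditioned on $X_m'$.
\end{proof}

\section{Limit theorems}\label{s:limit}

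\begin{proof}[Proof of Corollary~\ref{c:mix}]
Normalize $\|\phi_j\|_{C^\beta}=1$. In the coupling of Theorem~\ref{t:main}(b), the products $\prod\phi_j(F^{m_j}x)$ and $\prod\phi_j(Y_{m_j})$ differ by at most $ke^{-\alpha\beta n}$ on the good event, and by at most $2$ on its complement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:clt}]
Normalize $\|\phi\|_{C^\beta}=1$ and let $N_0=\lfloor e^{\alpha\beta n}\rfloor$. For $N\le N_0$, Corollary~\ref{c:mix} with $k=2$ gives $\|S_N\phi\|_{L^2}^2\le5N$. Cutting a general sum into pieces of length $N_0$ and a remainder gives $\|S_N\phi\|_{L^2}\le\sqrt5\,(N/\sqrt{N_0}+\sqrt N)$, which implies the first claim.

For $N\le N_0$, the coupling gives $|S_N\phi(x)-\sum_{m<N}\phi(Y_m)|\le1$ with probability at least $1-1/N$. The second claim now follows from the Berry--Esseen theorem for i.i.d.\ variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poisson}]
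The partition $\{B,M\setminus B\}$ is $C$-regular, uniformly in $B$. By Theorem~\ref{t:main}(a), the law of $S_N1_B$ is $e^{-\alpha n}$-close to the binomial law with parameters $N$ and $\vol(B)$. The latter is within $\vol(B)$ of the Poisson law with the same mean \cite{BH}.
\end{proof}

\section{Constructing the aligned set}\label{s:aligned}

In this section $\omega$ is i.i.d.

\subsection{Proof of Proposition~\ref{p:aligned} under (H)}
Let $\kappa'=\min(\lambda_0/8,\kappa/(6d))$. Fix $x$ and a $u$-plane $E\subset T_xM$. With respect to $E\oplus E^\perp$ and the corresponding orthogonal splitting for the image of $E$, write
\[
D_xf^j_\omega=\begin{pmatrix}a_j&0\\0&a_j'\end{pmatrix}\begin{pmatrix}I&t_j\\0&I\end{pmatrix}.
\]
Then $t_0=0$ and $t_{j+1}=t_j+a_{j+1}^{-1}c_ja'_j$, where $c_j$ is the upper right block of the $(j+1)$-st differential and is therefore bounded.

The conorm $\con$ is supermultiplicative and the quotient norm is submultiplicative. We apply (H) and the Azuma--Hoeffding inequality to consecutive groups of $n_0$ maps. Outside an event of probability exponentially small in $b$, uniformly in $(x,E)$, we get
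\[
\|a_j^{-1}\|\le e^{-\lambda_0j+\kappa'b},\qquad\|a_j'\|\le e^{\kappa'b}\qquad(0\le j\le b+1).
\]
It follows that $\|t_j\|\le Ce^{2\kappa'b}$, so the unipotent factor changes singular values by a factor of at most $e^{3\kappa'b}$. For $j=k$, the $u$ largest singular values of the diagonal factor are those of $a_k$. Hence
\[
s_u(A)\ge e^{\lambda_0b/2},\qquad s_{u+1}(A)\le e^{4\kappa'b},\qquad\|{\wedge^u}A\|\le e^{3u\kappa'b}|\det(A|_E)|.
\]
Conditionally on the first block, the same argument applies to $A'$ and the plane $AE$. Since $\|{\wedge^u}(A'A)\|\ge|\det(A'|_{AE})|\,|\det(A|_E)|$, we obtain \eqref{e:aligned} with $\lambda=\lambda_0/2$. \qed

\subsection{Large deviations under (S)}
Condition (S) implies that the skew product $(x,\omega)\mapsto(f_{\omega_1}x,\sigma\omega)$ is ergodic for $\vol\otimes\PP$. Write $x_j=f^j_\omega x$.

\begin{lem}\label{l:LD}
Assume \textup{(S)}. Let $A(f,x)\in\mathrm{GL}(D,\mathbb R)$ be measurable, with $A$ and $A^{-1}$ bounded. Put $A^k=A(f_{\omega_k},x_{k-1})\cdots A(f_{\omega_1},x_0)$, and let $\chi$ be the almost sure limit of $k^{-1}\ln\|A^k\|$. For each $\kappa>0$, the $\vol\otimes\PP$-measure of the set where $|\ln\|A^k\|-k\chi|>\kappa k$ decays exponentially in $k$.
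\end{lem}

\begin{proof}
Below $\ell$ is so large that $\|P^\ell\|_{L_0^2}\le1/2$. As $A^{\pm1}$ is bounded, it suffices to consider times divisible by $\ell$.

\emph{Additive functionals.} Let $h$ be bounded and measurable on $M$ with zero mean, and let $|t|\le1$. Take a unit vector $\phi=a+\phi_0\in L^2$ with $a$ constant and $\phi_0\in L^2_0$, and put $s=\|\phi_0\|$. Splitting $e^{th}\phi$ into its mean and its zero-mean part gives
\[
\|P^\ell(e^{th}\phi)\|^2\le(|a|+Ct^2+C|t|s)^2+\tfrac14(s+C|t|)^2\le1-\tfrac34s^2+C'|t|s+C't^2\le1+C''t^2.
\]
So $\exp(t\sum_{j<k}h(x_{j\ell}))$ has expectation at most $e^{C''kt^2}$. By Markov's inequality, the sums $\sum_{j<k}h(x_{j\ell})$ obey exponential large deviation bounds about their means, for every bounded measurable $h$.

\emph{Upper bound.} Choose $\ell$ so that $h(x)=\EE\ln\|A^\ell\|$ has integral at most $(\chi+\kappa/2)\ell$. The quantity $\ln\|A^{k\ell}\|$ is at most the sum of the logarithmic norms of its $k$ factors of length $\ell$. This sum differs from $\sum_{j<k}h(x_{j\ell})$ by a martingale with bounded increments. We conclude by the first step and the Azuma--Hoeffding inequality.

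\emph{Lower bound.} We use induction on $D$. Let $h_\ell(x)=\min_{|v|=1}\EE\ln|A^\ell v|$. Suppose first that $\limsup\ell^{-1}\int h_\ell\,d\vol\ge\chi$, which is always the case for $D=1$. Choose a large $\ell$ with $\int h_\ell\,d\vol\ge(\chi-\kappa/2)\ell$. For a fixed unit vector $v$, the quantity $\ln|A^{k\ell}v|$ is at least $\sum_{j<k}h_\ell(x_{j\ell})$ plus a martingale with bounded increments, and we conclude as before.

Now suppose that the $\limsup$ is less than $\chi$. Choose measurable minimizers $v_\ell(x)$. Let $\nu_\ell$ be the average over $0\le j<\ell$ of the laws of $(x_j,[A^jv_\ell(x)])$ on $M\times\mathbb{RP}^{D-1}$, and let $\nu$ be a weak limit point. All these measures project to $\vol$. Hence the convergence extends to bounded test functions that are measurable in $x$ and continuous in $v$, since these can be approximated in $L^1(M;C(\mathbb{RP}^{D-1}))$ by continuous functions. The Markov operator of the projective chain preserves this class. So $\nu$ is stationary, and $\int\EE\ln(|A^1v|/|v|)\,d\nu<\chi$.

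By the ergodic theorem for stationary Markov chains, $k^{-1}\ln|A^kv|$ converges $\nu\otimes\PP$-almost surely to a function of $(x,v)$ whose integral is less than $\chi$. Thus for some $\chi'<\chi$ the subspace
\[
Z_x=\{v:\limsup k^{-1}\ln|A^kv|\le\chi'\text{ for almost every }\omega\}
\]
is nonzero on a set of positive volume. It depends measurably on $x$ and is proper for almost every $x$. By Fubini's theorem, $A(f,x)Z_x\subset Z_{fx}$ for $\mu$-almost every $f$. By ergodicity $\dim Z_x$ is almost everywhere constant, so $A$ is block triangular in a measurable orthonormal frame.

The top exponent of a block triangular cocycle is the larger of the top exponents of its diagonal blocks \cite[Lemma~3.6]{FK}. The exponent on $Z$ is at most $\chi'$, so the quotient cocycle has top exponent $\chi$. Its norm is at most $\|A^k\|$, and the induction hypothesis applies to it.
\end{proof}

\subsection{Proof of Proposition~\ref{p:aligned} under (S)}
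Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents. Their sum is zero. We first show that $\lambda_1>0$.

Suppose not. For large $b$ we can then find $\omega$ satisfying the estimate in (M) at time $qb$, and a point $x$ along whose orbit each of the first $q$ blocks of length $b$ has derivative of norm at most $L^{1/(2q)}$. By \eqref{e:reg}, in exponential charts these blocks are $L^{1/q}$-Lipschitz on balls of radius $L^{-2/\gamma}$. So for $r=L^{-3/\gamma}$, the map $f^{qb}_\omega$ sends $B(x,r)$ into the ball of radius $Lr$ about $x_{qb}$. Let $\psi$ be a probability density supported in $B(x,r)$ with $\|\psi\|_{\Lip}\le Cr^{-d-1}$, and let $\phi=\dist(\cdot,x_{qb})$. Their correlation at time $qb$ is bounded away from zero. But (M) bounds it by $CL^{-K}r^{-d-1}$, which tends to zero. This is a contradiction.

So the number $u$ of positive exponents satisfies $1\le u<d$. Apply Lemma~\ref{l:LD} to all exterior powers of the derivative, in a measurable orthonormal trivialization of $TM$. Recall that $s_j(A)=\|{\wedge^j}A\|/\|{\wedge^{j-1}}A\|$. Outside a set of exponentially small measure, the logarithms of the singular values of $A$, $A'$ and $A'A$ are therefore within any prescribed multiple of $b$ of $k\lambda_j$, $k'\lambda_j$ and $(k+k')\lambda_j$. Since $\lambda_{u+1}\le0$, this gives \eqref{e:aligned} with $\lambda=\lambda_u/2$. \qed

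\section{Control of discs}\label{s:discs}

Let $p$ be aligned up to time $T$. For $u$-planes put $\rho(E,E')=\max_{w\in E,\,|w|=1}\dist(w,E')$. This is the sine of the largest principal angle, so it is symmetric. If $E,E'\subset\cC_i$, then $\pi_i$ maps both planes isomorphically onto $V_i$, and
\begin{equation}\label{e:lift}
|w-w'|\le2\theta^{-1}\rho(E,E')|w|\qquad\text{when }w\in E,\ w'\in E',\ \pi_iw=\pi_iw'.
\end{equation}
Indeed, if $w''$ is the point of $E'$ closest to $w$, then $\theta|w''-w'|\le|\pi_i(w''-w)|\le\rho(E,E')|w|$.

\begin{lem}\label{l:cone}
Let $i<T$ and $\|\tilde A-A_i\|\le t\le1$, and let $E,E'\subset\cC_i$ be $u$-planes. Then:
\begin{enumerate}
\item[(i)] $\tilde A\cC_i\subset\cC^*_{i+1}$, and $|\tilde Aw|\ge L^{7\tau}|w|$ for $w\in\cC_i$;
\item[(ii)] $\rho(A_iE,\tilde AE')\le\frac12\rho(E,E')+t$;
\item[(iii)] $\big|\ln|\det(A_i|_E)|-\ln|\det(\tilde A|_{E'})|\big|\le CL(\rho(E,E')+t)$.
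\end{enumerate}
\end{lem}

\begin{proof}
The operator $\wedge^uA_i/\|{\wedge^u}A_i\|$ is within $s_{u+1}(A_i)/s_u(A_i)\le L^{-9\tau}$ of a rank one partial isometry from $\wedge^uV_i$ to $\wedge^u(A_iV_i)$. The same is true for $A_{i+1}$. So the last inequality in \eqref{e:aligned} gives
\[
|\det(\pi_{i+1}|_{A_iV_i})|\ge L^{-\eps}-2L^{-9\tau}\ge\tfrac12L^{-\eps}.
\]
The singular values of a projection are at most $1$, so $\con(\pi_{i+1}|_{A_iV_i})\ge\frac12L^{-\eps}$. For $w\in\cC_i$, the vector $w^*=A_i\pi_iw\in A_iV_i$ satisfies
\[
|w^*|\ge L^{10\tau}\theta|w|\ge L^{8\tau}|w|,\qquad|\tilde Aw-w^*|\le(L^\eps+1)|w|\le2L^{-7\tau}|w^*|.
\]
Thus $|\tilde Aw|\ge L^{7\tau}|w|$ and $|\pi_{i+1}\tilde Aw|\ge\frac14L^{-\eps}|\tilde Aw|\ge2\theta|\tilde Aw|$. This is (i).

Take $w,w'$ as in \eqref{e:lift} with $|w|=1$. Then $w-w'\in V_i^\perp$ and $|w'|\le\theta^{-1}$, so
\[
|A_iw-\tilde Aw'|\le2L^\eps\theta^{-1}\rho(E,E')+t\theta^{-1}.
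\]
Dividing by $|A_iw|\ge L^{7\tau}$ gives (ii).

Matching principal vectors gives an isometry $O\colon E\to E'$ with $\|O-\iota\|\le2\rho(E,E')$. The maps $A_i|_E$ and $\tilde AO$ differ by at most $2L\rho(E,E')+t$, and both have conorm at least $1$. So the ratio of their Jacobians, in either order, is at most $(1+2L\rho(E,E')+t)^u$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disc}]
By Lemma~\ref{l:cone}(i), $E_i=D_pg^i(E)$ lies in $\cC_i^*$ for $i\le T$. Write $\hat g_i$ for $g_i$ in the exponential charts at $p_i$ and $p_{i+1}$. On the ball of radius $Lr$, \eqref{e:reg} gives
\begin{equation}\label{e:nonlin}
\|D\hat g_i(y)-A_i\|\le L|y|^\gamma\le L^{-8}\big(|y|/(Lr)\big)^\gamma.
\end{equation}
In this ball $\hat g_i(y)-\hat g_i(y')=\tilde A(y-y')$, where $\tilde A$ is an average of derivatives. So Lemma~\ref{l:cone}(i) applies to chords $y-y'$ as well as to tangent vectors.

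\medskip
\noindent\textbf{Graph transform.}
We use the following observation. Let $\Theta$ be a $C^1$ map from a closed $u$-ball of radius $\varrho$, centered at $0$, to $T_{p_i}M$. Suppose that the chords of its image lie in $\cC_i$, that it multiplies distances by at least $k$ where $\theta k\varrho\ge4r$, and that $|\Theta(0)|\le r$. Then $\pi_i\Theta$ multiplies distances by at least $\theta k$. So it is a diffeomorphism onto its image, which contains $V_i(3r)$. The part of the image of $\Theta$ lying over $V_i(3r)$ is thus a $C^1$ graph. By the cone condition, its point over $0$ has norm at most $2\theta^{-1}|\Theta(0)|$.

The observation applies to $\varphi_0$ with $k=1/2$, because $E\subset\cC_0^*$ and $\zeta\le\theta/2$. It gives a graph $\Gamma_0$ whose point $o_0$ over $0$ satisfies $|o_0|\le L^{-2}r$.

Suppose that $i<T$ and that $\Gamma_i$ is a graph over $V_i(3r)$ with chords in $\cC_i$, whose point $o_i$ over $0$ satisfies $|o_i|\le r/L$. Then $\Gamma_i$ lies in the ball of radius $Lr$. Since $o_i\in V_i^\perp$, we have $|\hat g_i(o_i)|\le2L^\eps|o_i|\le r$. The observation, with $k=L^{7\tau}$ and $\varrho=3r$, shows that the part of $\hat g_i(\Gamma_i)$ over $V_{i+1}(3r)$ is a graph $\Gamma_{i+1}$ with chords in $\cC_{i+1}$, and that
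\[
|o_{i+1}|\le4L^{3\eps}|o_i|\le L^{4\eps}|o_i|.
\]
If $\varphi_0(0)=0$, all the $o_i$ vanish. Otherwise $T\le q$, and $L^{4\eps q}\le L$. In both cases $|o_{i+1}|\le r/L$, so the construction continues up to time $T$. By induction, if $y\in W\cap\cB_T(p,2r)$ then $\exp_{p_i}^{-1}(g^iy)\in\Gamma_i$ for all $i\le T$.

\medskip
\noindent\textbf{Distortion.}
Let $y_T\in\Gamma_T$ have preimages $y_i\in\Gamma_i$, and put $t_i=\|D\hat g_i(y_i)-A_i\|$. Then $\sum_{i<T}t_i\le CL^{-8}$ by \eqref{e:nonlin}. This is immediate if $T\le q$. Otherwise $0\in\Gamma_i$, so $y_i$ is a chord and $|y_i|\le2^{i-T}Lr$.

Let $\rho_i=\rho(E_i,T_{y_i}\Gamma_i)$. We have $\rho_0\le\zeta$, and $\rho_{i+1}\le\frac12\rho_i+t_i$ by Lemma~\ref{l:cone}(ii). So $\sum_{i\le T}\rho_i\le C\zeta$. By Lemma~\ref{l:cone}(iii), the Jacobian of $\hat g_{T-1}\circ\dots\circ\hat g_0$ along $\Gamma_0$ at $y_0$ is $Je^{O(L\zeta)}\approx J$.

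On the convex set $\{v\in E_T:|\pi_Tv|\le3r\}$, which contains $E_T(3r)$, define $\varphi(v)\in\Gamma_T$ by $\pi_T\varphi(v)=\pi_Tv$. Then $\varphi(0)=o_T$, and \eqref{e:lift} gives $\|D\varphi-\iota\|\le C\theta^{-1}\zeta\le L\zeta$. In particular,
\begin{equation}\label{e:flat}
|\varphi(v)-v|\le r/L+L^{-2}|v|.
\end{equation}
So every point of $\Gamma_T$ of norm at most $2r$ lies in $\varphi(E_T(3r))$. The map $\varphi$ and the exponential charts at times $0$ and $T$ have $u$-dimensional Jacobians $\approx1$. This proves (a).

\medskip
\noindent\textbf{Bowen balls.}
Expansion of the chord $y_i-o_i$ gives $|y_i|\le r/L+L^{-7\tau}(|y_{i+1}|+r)$. Hence $|y_T|\le4r$ implies $|y_i|\le r/3$ for all $i<T$. This applies to the orbit of each $\Phi(v)$ with $v\in E_T(3r)$. It also applies to the orbit of $z$, using the admissible submanifold through $z$. So the only constraint for $\Phi(v)\in\cB_T(z,r)$ is the one at time $T$.

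Let $v'$ be the projection of $z_T=\exp_{p_T}^{-1}(g^Tz)$ to $E_T$. Then $|v'|\le r$, and $|z_T-v'|\le Cr/L$ by \eqref{e:flat} for the submanifold through $z$. Using \eqref{e:flat} for $W$ as well, we get
\[
\dist(g^T\Phi(v),g^Tz)=|v-v'|+O(r/L).
\]
This gives the first claim of (b). The second follows from (a), since $\cB_T(z,r)\subset\cB_T(p,2r)$.
\end{proof}

\section{Proofs of Propositions~\ref{p:decomp} and~\ref{p:equi}}\label{s:last}

Both proofs use the following counting lemma. It takes the place of cutting discs into pieces, and of absolute continuity of holonomies.

\begin{lem}\label{l:match}
Let $(X,m)$ and $(X',m')$ be finite measure spaces. Let $\cR\subset X\times X'$ be measurable, with sections $\cR_x\subset X'$ and $\cR^z\subset X$. Suppose that $m'(\cR_x)>0$ for all $x$, and that $m(\cR^z)\le(1+t)\,m'(\cR_x)$ for all $(x,z)\in\cR$. Then
\[
\int_Xm'(\,\cdot\mid\cR_x)\,dm(x)\le(1+t)\,m'.
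\]
\end{lem}

\begin{proof}
The density of the left side with respect to $m'$ at $z$ is $\int_{\cR^z}dm(x)/m'(\cR_x)\le1+t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decomp}]
By (P2) and invariance of volume, the points not aligned up to time $qN$ have volume at most $(qN+1)\delta$. The points within $1/L$ of the cell boundaries have volume at most $C/L$.

Let $p$ be any other point. If $T_pW(p)\not\subset\cC_0^*$, then $\Pi$ contains a unit vector within $C\theta$ of the $(d-u)$-plane that represents $V_0^\perp$ in the chart. The $u$-planes meeting a given $(d-u)$-plane nontrivially form a proper algebraic subset of the Grassmannian, the same up to rotation for all $p$. Its $C\theta$-neighborhood has measure $O(\theta)$. By Fubini's theorem, some $\Pi$ gives $\vol(M\setminus\cG)\le C(N\delta+\theta)$.

Now fix a leaf $W$. Take $X=W\cap\cG$ and $X'=W$, both with the measure $\nu_W$, and let $\cR=\{(p,z):z\in\cB_T(p,r_1)\}$. Then $\cR^z\subset\cB_T(z,r_1)$. For $(p,z)\in\cR$, \eqref{e:leaf} and Proposition~\ref{p:disc}(b) give
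\[
m_W(\cB_T(z,r_1))\approx m_W(\cB_T(p,r_1))>0.
\]
The same holds for $\nu_W$, whose density is log-Lipschitz. Apply Lemma~\ref{l:match} and integrate over the leaves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:equi}]
Let $T=qm$, $r_2=L^{-2}r_1$ and $r_3=L^{-4}r_2$. Let $\varphi$ and $\Phi$ be given by Proposition~\ref{p:disc} for the data \eqref{e:leaf}, so that $\|D\varphi-\iota\|\le L^{-7}$. Define
\[
\Psi(v,s)=\exp_{p_T}(\varphi(v)+s),\qquad v\in E_T(3r_1),\quad s\in E_T^\perp(r_3).
\]
In the chart at $p_T$, the derivative of $\Psi$ is within $L^{-7}$ of the identity. So $\Psi$ is an embedding which changes distances by factors $1+O(L^{-7})$. Let $W_s=\Psi(E_T(3r_1),s)$, and let $\mu_s$ be the image under $\Psi(\cdot,s)$ of normalized Lebesgue measure on $E_T(r_1)$. By Proposition~\ref{p:disc}(a), and (b) with $z=p$,
\begin{equation}\label{e:mu0}
\|g^T_*\nu^T_p-\mu_0\|\le C/L.
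\end{equation}
Let $X=\{v\in E_T(r_1):\Phi(v)\in\cG\}$, and let $\xi$ be the proportion of $E_T(r_1)$ outside $X$. By \eqref{e:mu0}, $\xi\le\nu_p^T(M\setminus\cG)+C/L$.

\medskip
\noindent\textbf{Comparing parallel discs.}
We claim that for each $s\in E_T^\perp(r_3)$,
\begin{equation}\label{e:parallel}
\Big|\int\phi\circ F\,d\mu_0-\int\phi\circ F\,d\mu_s\Big|\le2\xi\|\phi\|_\infty+\frac CL\|\phi\|_{\Lip}.
\end{equation}
Let $v\in X$ and $y=\Psi(v,0)=g^T\Phi(v)$. The point $\Phi(v)$ lies in $\cG$ and on the leaf $W(p)$. So $y$ is aligned up to time $q$, and by Lemma~\ref{l:cone}(i) the plane $E'=T_yW_0$ lies in the cone $\cC_0^*$ at $y$.

Consider the map $w\mapsto\exp_y^{-1}\Psi(v+w,s)$ for $|w|\le2Lr_2$. Its value at $0$ has norm at most $2r_3\le L^{-3}r_2$. Its derivative is within $O(L^{-7})$ of the derivative at $(w,s)=(0,0)$, which is an almost isometric map $E_T\to E'$. After reparametrizing by this linear map, we see that $W_s$ and $W_0$ are both admissible for $(y,q,E',r_2,L^{-3})$.

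Let $X'=E_T(3r_1)$, give $X$ and $X'$ Lebesgue measure, and put
\[
\cR=\{(v,v')\in X\times X':\Psi(v',s)\in\cB_q(\Psi(v,0),r_2)\}.
\]
Apply Proposition~\ref{p:disc}(b) first to $W_s$ with the center $y\in W_0$. Then, for $(v,v')\in\cR$, apply it to $W_0$ with the center $\Psi(v',s)\in W_s$. With $J'=|\det(D_yF|_{E'})|$, the two applications give
\[
\Leb(\cR_v)\approx\Leb(E'(r_2))/J',\qquad\Leb(\cR^{v'})\le(1+C/L)\,\Leb(E'(r_2))/J'.
\]
Also $|v-v'|\le2r_2$ on $\cR$. By Lemma~\ref{l:match}, the measure $\vartheta=\int_X\Leb(\,\cdot\mid\cR_v)\,dv$ is at most $1+C/L$ times Lebesgue measure on $E_T(r_1+2r_2)$. Its mass is $(1-\xi)\Leb(E_T(r_1))$. It therefore differs from Lebesgue measure on $E_T(r_1)$ by at most $(\xi+C/L)\Leb(E_T(r_1))$ in norm.

Finally, $F\Psi(v,0)$ and $F\Psi(v',s)$ are $r_2$-close when $(v,v')\in\cR$. Hence
\[
\Big|\int_X\phi(F\Psi(v,0))\,dv-\int\phi(F\Psi(v',s))\,d\vartheta(v')\Big|\le r_2\|\phi\|_{\Lip}\Leb(X),
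\]
and \eqref{e:parallel} follows.

\medskip
\noindent\textbf{Thickening.}
Let $\bar\mu$ be the average of $\mu_s$ over $s$. It is the image under $\Psi$ of normalized Lebesgue measure on $U=E_T(r_1)\times E_T^\perp(r_3)$. Take a smooth function with values in $[0,1]$, supported in the interior of $U$, equal to $1$ on $(1-1/L)U$, and with gradient at most $CL/r_3$. Transport it to $M$ by $\Psi$ and normalize it to a probability density $\psi$. Since $r_3\ge L^{-16/\gamma}$,
\[
\|\bar\mu-\psi\vol\|\le C/L,\qquad\|\psi\|_{\Lip}\le CLr_3^{-d-1}\le L^{K-1}.
\]
By (P3), $|\int\phi\circ F\,d\bar\mu-\int\phi\,d\vol|\le CL^{-1}\|\phi\|_{\Lip}$. Together with \eqref{e:mu0} and the average of \eqref{e:parallel} over $s$, this proves the proposition.
\end{proof}

\appendix
\section{Verifying the hypotheses}\label{app}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Let $U_i$ be composition with $f_i\times f_i$ on $L^2(M\times M)$, and let $P_2=\sum p_iU_i$, where the $p_i>0$ are the given probabilities.

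\emph{Step 1. If $|z|=1$, no sequence of unit vectors $\Phi_j$ with $\|U_i\Phi_j-z\Phi_j\|\to0$ for all $i$ tends weakly to zero.} Suppose one does. By \cite{Ge}, a subsequence has a microlocal defect measure. This is a probability measure $\nu$ on $S^*(M\times M)$ such that $\langle B\Phi_j,\Phi_j\rangle\to\int a\,d\nu$ for every classical pseudodifferential operator $B$ of order zero with principal symbol $a$. The operators $B$ and $U_i^{-1}BU_i$ give the same limit, and their symbols differ by the cotangent lift of $f_i\times f_i$. So $\nu$ is $\Gamma$-invariant. Writing covectors as $(\xi_1,\xi_2)$, one of the invariant sets $\{\xi_1\ne0\}$ and $\{\xi_2\ne0\}$ has positive measure. It projects equivariantly to $S^*M$, which contradicts the hypothesis.

\emph{Step 2. The span $\mathcal K$ of the finite-dimensional $\Gamma$-invariant subspaces of $L^2(M)$ consists of constants.} If $\dim\mathcal K=\infty$, there are infinitely many mutually orthogonal such subspaces. The kernels of their orthogonal projections are mutually orthogonal invariant functions on $M\times M$, contradicting Step~1. So $\mathcal K$ has a finite orthonormal basis $(e_j)$. The function $\sum|e_j|^2$ is invariant, hence constant, so $\mathcal K\subset L^\infty$. It follows that $\mathcal K$ is closed under products and conjugation, and so is spanned by the indicators of a finite partition. The group $\Gamma$ permutes its elements, and their stabilizers have finite index. By hypothesis the partition is trivial.

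\emph{Step 3. $P_2$ has spectral radius less than $1$ on $L_0^2(M\times M)$.} Otherwise it has an approximate eigenvalue $z$ with $|z|=1$. Unit approximate eigenvectors $\Phi_j$ satisfy
\[
\sum_ip_i\|U_i\Phi_j-z\Phi_j\|^2=2-2\operatorname{Re}\langle P_2\Phi_j,z\Phi_j\rangle\to0.
\]
By Step~1 they have a nonzero weak limit point $\Phi\in L_0^2$, and $U_i\Phi=z\Phi$ for all $i$. Let $H$ be the operator on $L^2(M)$ with kernel $\Phi$. Then $H^*H$ and $HH^*$ are compact and commute with $\Gamma$. By Step~2 their ranges consist of constants. So $\Phi$ is constant, a contradiction.

\emph{Step 4.} Restricting $P_2$ to functions of one variable gives (S). Moreover, there is $c>0$ such that for real $\phi,\psi\in L^2_0(M)$,
\[
\EE\langle\phi\circ f^n_\omega,\psi\rangle^2=\langle P_2^n(\phi\otimes\phi),\psi\otimes\psi\rangle\le Ce^{-cn}\|\phi\|^2_{L^2}\|\psi\|^2_{L^2}.
\]
Partition $M$ into $O(t^{-d})$ sets of diameter at most $t=e^{-cn/(8d)}$. Sum the last inequality over all pairs from an orthonormal basis of the zero-mean step functions. By Markov's inequality, with probability $1-O(e^{-cn/4})$ the correlation form has norm at most $e^{-cn/4}$ on step functions. A Lipschitz function $\phi$ is uniformly within $t\|\phi\|_{\Lip}$ of a step function, so (M) follows.
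\end{proof}

It remains to justify the example on $S^d$ from Section~\ref{s:appl}. In the terminology of \cite{DDZ}, a measure has a \emph{codimension one gap} if for some $k$ the quantity
\[
\ln\con(D_xf^k_\omega|_E)-\ln\|D_xf^k_\omega\|_{/E}
\]
has positive expectation for all $x$ and all hyperplanes $E$. For compactly supported measures on smooth volume-preserving maps, this implies ergodicity of volume \cite[Theorem~1.2]{DDZ}. It also implies coexpansion on average: for some $k$, the logarithmic growth of every covector under $f^k_\omega$ has positive expectation \cite[Lemma~1.4]{DDZ}. If the perturbations $f_i$ are not simultaneously conjugate to rotations, then the uniform measures on $(f_i)$ and on $(f_i^{-1})$ both have a codimension one gap \cite[Proposition~2.1]{DDZ}.

Suppose that $\Gamma$ preserved a probability measure on $S^*M$. Integrating the logarithmic growth of covectors against it would give a homomorphism $\chi\colon\Gamma\to\mathbb R$. Coexpansion for the two tuples would give both $\sum\chi(f_i)>0$ and $\sum\chi(f_i)<0$, which is impossible.

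Now let $\Gamma'\subset\Gamma$ have finite index. The displayed quantity is superadditive, so its expectation tends to infinity with $k$, uniformly in $(x,E)$. Compose $f^k_\omega$ on the left with one of finitely many fixed elements of $\Gamma$ so that the result lies in $\Gamma'$. This changes the quantity by a bounded amount. For large $k$ we obtain a finitely supported measure on $\Gamma'$ with a codimension one gap, so $\Gamma'$ is ergodic. Both hypotheses of Theorem~\ref{t:crit} therefore hold.

\end{document}
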